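\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\LOE}{\textsc{Left-Order Extension}}
\newcommand{\rephrase}[3]{\noindent\textbf{#1~#2.}~\emph{#3}}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\title{Left-Order Extension, Root-Closed Cones and Conradian Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the problem \LOE, which asks whether some left order of a free group makes all elements of a given finite set positive. Metcalfe and Santschi showed that it is $\NP$-complete when the number of elements is unbounded. We determine the exact threshold: the problem can be solved in polynomial time for two elements and it is $\NP$-complete for three, already in the free group~$F_2$ of rank two. Equivalently, it is co-$\NP$-complete to decide whether an inequality $1\le u\vee v\vee w$ with group terms $u,v,w$ in two variables holds in all lattice-ordered groups.

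Deroin, Navas and Rivas asked whether $F_2$ has a partial left order whose positive cone is closed under taking roots and that does not extend to a left order. We answer this question with an explicit cone on three generators, which is the smallest possible number. Moreover, all instances of our reduction generate root-closed cones. Thus, even for such cones extendability has no efficient characterization unless $\mathcal P=\NP$.

In contrast, we show that extendability to a Conradian order can be tested in polynomial time for any number of elements.
\end{abstract}

\section{Introduction}

This paper is concerned with the question of which partial left orders of a free group can be made total. We begin with a survey of the general problem, of what is known for free groups, and of two restricted versions.

\textbf{Left-Order Extension:}
A \emph{cone} in a group~$K$ is a subsemigroup~$P$ with $1\notin P$. The cones are precisely the sets $\{g\mid g>1\}$ of \emph{positive} elements of the left-invariant partial orders on~$K$. Such an order is a \emph{left order} if it is total. A set $S\subseteq K$ \emph{extends} to a left order if all of its elements are positive in some left order of~$K$. The problem \LOE\ asks whether a given finite set has this property~\cite{BCM}. Elements are given as words, written out letter by letter.

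Let $S^+$ denote the subsemigroup generated by~$S$. If $S$ extends, then clearly $1\notin S^+$. In torsion-free nilpotent groups this condition is also sufficient~\cite{Rhemtulla}, and Bodart, Ciobanu and Metcalfe~\cite{BCM} use this fact to solve \LOE\ in finitely generated nilpotent groups.

\textbf{Free Groups and Lattice-Ordered Groups:}
In free groups the problem has a dynamical interpretation. By an \emph{action} we always mean a left action on~$\R$ by increasing homeomorphisms. In particular, the letters of a word are applied from right to left. The following fact is standard~\cite{DNR,CM19}.

\begin{observation}\label{obs:action}
A finite subset $S$ of a finitely generated free group extends to a left order if and only if there is an action with $s(0)>0$ for all $s\in S$.
\end{observation}

A \emph{lattice-ordered group} is a group with a lattice order that is invariant under left and right multiplication. Colacito and Metcalfe~\cite[Theorem~2]{CM19} proved that a subset $\{s_1,\dots,s_k\}$ of a free group fails to extend if and only if $1\le s_1\vee\dots\vee s_k$ holds in all lattice-ordered groups. (They work with right orders, which have the same cones.) Hence, \LOE\ is the core of the word problem for free lattice-ordered groups, which was solved by Holland and McCleary~\cite{HM79} and shown to be co-$\NP$-complete by Galatos and Metcalfe~\cite{GM16}. Clay and Smith~\cite{CS09} gave a direct algorithm for \LOE\ in free groups. Its complexity was left open in~\cite{CM19} and settled by Metcalfe and Santschi~\cite{MS24}, who proved $\NP$-completeness for every rank at least two. Their reduction starts from inequalities in distributive lattices, and the number of words that it produces grows with the size of the input.

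\textbf{Root-Closed Cones:}
A subset $P$ of a group is \emph{root-closed} if $g^n\in P$ with $n\ge 1$ implies $g\in P$. The cone of every left order is root-closed, and this is a source of cones that do not extend. For example, Metcalfe observed that the cone generated by $a^2$, $b^2$ and $a^{-1}b^{-1}$ in the free group on $a$ and $b$ does not extend~\cite{DNR}: a root-closed semigroup containing these elements contains $a$ and~$b$ and, therefore, the identity. In their monograph, Deroin, Navas and Rivas~\cite{DNR} ask whether this is the only obstruction. More precisely, they ask whether~$F_2$ contains a root-closed cone that does not extend to a left order.

\textbf{Conradian Orders:}
A left order is \emph{Conradian} if for all $g,h>1$ there is an $n\ge1$ with $g^{-1}hg^n>1$. This class contains all orders that are invariant on both sides. The problem \textsc{Conradian Extension} asks whether some Conradian order makes all elements of a given finite set positive. The counterparts of Conradian orders among lattice-ordered groups are the normal-valued groups, and McCleary~\cite{McC82} solved the word problem for their free objects.

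\textbf{Main results:}
Throughout the paper, $F_2$ is the free group on the letters $t$ and~$y$. In Section~\ref{sec:loe} we prove a complexity dichotomy with respect to the number of given elements. It strengthens the result of Metcalfe and Santschi~\cite{MS24} in two ways: the number of elements is reduced to the smallest possible constant, and the obstruction by roots is absent. The tractable half is a short consequence of a theorem of Antol\'in, Dicks and \v Suni\'c~\cite{ADS}.

\begin{theorem}\label{thm:main}
\LOE\ in $F_2$ is $\NP$-complete, even for sets of three elements that freely generate a root-closed cone. A set $S$ of at most two elements of a free group extends to a left order if and only if $1\notin S^+$, and this can be tested in polynomial time.
\end{theorem}

Every no-instance of our reduction answers the question of Deroin, Navas and Rivas~\cite{DNR} in the affirmative. In Section~\ref{sec:roots} we give a small example.

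\begin{theorem}\label{thm:roots}
The elements $t^{-2}y^3$, $ty^{-1}t^3$ and $(tyt^3yt)^{-1}$ generate a root-closed cone in~$F_2$ that does not extend to a left order.
\end{theorem}

By Theorem~\ref{thm:main}, there is no such example with two generators. The dichotomy carries over to lattice-ordered groups, and the hardness carries over to many groups that are not free.

\begin{theorem}\label{thm:lgroups}
Deciding whether $1\le s_1\vee\dots\vee s_k$ holds in all lattice-ordered groups, for given group terms $s_1,\dots,s_k$, is possible in polynomial time for $k\le2$. It is co-$\NP$-complete for every fixed $k\ge3$, even for terms in two variables.
\end{theorem}

\begin{theorem}\label{thm:quotient}
Let $K$ be a finitely generated left-orderable group that maps onto~$F_2$. Then \LOE\ in~$K$ is $\NP$-hard for sets of three elements.
\end{theorem}

Theorem~\ref{thm:quotient} covers the non-abelian right-angled Artin groups, the fundamental groups of closed orientable surfaces of genus at least two, and the pure braid groups on at least three strands. Finally, in Appendix~\ref{sec:conrad} we show that the hardness disappears if only Conradian orders are allowed.

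\newcommand{\thmConrad}{\textsc{Conradian Extension} in free groups can be solved in polynomial time, even if the rank and the number of elements are part of the input.}
\begin{theorem}\label{thm:conrad}
\thmConrad
\end{theorem}

\section{Root-Closed Cones}\label{sec:roots}

In this section we describe the family of triples that is used in both Theorem~\ref{thm:main} and Theorem~\ref{thm:roots}. Two of the three elements always have the form
\begin{equation}\label{eq:uv}
u=t^{-G}y^N\qquad\text{and}\qquad v=ty^{-1}t^{G+1}
\end{equation}
for integers $G\ge2$ and $N\ge3$. Given an action, we call the point $\ell_i=t^i(0)$ the $i$-th \emph{level}, where $i\in\Z$. The conditions $u(0)>0$ and $v(0)>0$ are equivalent to
\begin{equation}\label{eq:frame}
y^N(0)>\ell_G\qquad\text{and}\qquad y(\ell_{-1})<\ell_{G+1},
\end{equation}
respectively. Together, they determine the signs of both letters.

\begin{lemma}\label{lem:frame}
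Every action with $u(0)>0$ and $v(0)>0$ satisfies $t(0)>0$ and $y(0)>0$.
\end{lemma}

\begin{proof}
Assume that $t(0)\le0$. Then $\ell_{-1}\ge0\ge\ell_G\ge\ell_{G+1}$, and \eqref{eq:frame} gives
$y(0)\le y(\ell_{-1})<\ell_{G+1}\le\ell_G\le0$.
From $y(0)<0$ we get $y^N(0)\le y(0)<\ell_G$, which contradicts~\eqref{eq:frame}. Thus, $t(0)>0$. Now $y^N(0)>\ell_G>0$ implies $y(0)>0$.\hfill\qed
\end{proof}

The third element has the form
\begin{equation}\label{eq:w}
w=(t^{-j}At^{i})^{-1},\qquad\text{where $0<i<G$ and either $j=-1$ or $i<j<G$.}
\end{equation}
Here, $A$ is a reduced word whose first and last letters are~$y$. A \emph{syllable} of~$A$ is a maximal subword that is a power of one letter. We require that all $y$-syllables of~$A$ have exponent~$\pm1$ and that all $t$-syllables have length at most $G+1$.

To show that such a triple generates a root-closed cone we use its Stallings graph~$\Gamma$~\cite{Stallings}. Its edges are directed and labeled with $t$ or~$y$. We \emph{read} a word along a path from right to left, traversing an edge backwards for an inverse letter. The graph~$\Gamma$ consists of the \emph{spine}, which is a path with vertices $-1,0,\dots,G+1$ and a $t$-edge from each vertex to the next, and of three \emph{handles}. These are internally disjoint paths that read $y^N$ from $0$ to~$G$, the letter $y$ from $-1$ to $G+1$, and $A$ from $i$ to~$j$. The vertices of the spine that are tails of $y$-edges are $-1$, $0$ and~$i$. Those that are heads of $y$-edges are $G$, $G+1$ and~$j$. Hence, $\Gamma$ is \emph{folded}: no two edges with the same label have a common head or a common tail.

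A \emph{marker} is a word that can be read from exactly one vertex of~$\Gamma$. Since $\Gamma$ is folded, the inverse of a marker is a marker. The next proof follows the well-known way of detecting roots in a Stallings graph, cf.~\cite{BMMW}.

\begin{lemma}\label{lem:roots}
If some subword of $A$ is a marker, then $u$, $v$ and $w$ freely generate a root-closed cone.
\end{lemma}

\begin{proof}
Deleting one edge of each handle leaves a spanning tree of the folded graph~$\Gamma$. Hence, $u,v,w$ is a free basis of a subgroup~$H$, and a reduced word belongs to~$H$ if and only if it can be read along a closed path at~$0$~\cite{Stallings}. In particular, $P=\{u,v,w\}^+$ is a free semigroup and $1\notin P$.

\textbf{Cycles contain markers:}
The first handle is a maximal directed path of $y$-edges, and all other such paths have length at most~$2<N$. Thus, $y^N$ is a marker. Similarly, $t^{G+2}$ is a marker since it fits only on the spine. Consider a non-trivial closed path with a cyclically reduced label, and repeat it indefinitely. If it enters the first or the third handle, it traverses this handle completely. Otherwise, it winds around the cycle formed by the spine and the second handle. In each case it reads a marker.

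\textbf{Roots:}
Let $g^n\in P$ with $n\ge1$. We first show that $g\in H$. Write $g$ as a reduced word $f^{-1}g_0f$ with $g_0\ne1$ cyclically reduced. Then $f^{-1}g_0^nf$ is reduced and can be read along a closed path at~$0$. Let $p$ be the vertex reached after~$f$, and let $p'$ be the vertex reached after $g_0f$. Since $\Gamma$ is folded, $g_0^n$ is read along a closed path at~$p$. Thus, all positive powers of~$g_0$ can be read both from~$p$ and from~$p'$. The path from~$p$ eventually reads a marker. At this moment the two paths are at the same vertex. As $\Gamma$ is folded, this implies $p=p'$ and, hence, $g\in H$.

Now write $g$ as a reduced word $f^{-1}g_0f$ in the basis $u,v,w$, again with $g_0$ cyclically reduced. The reduced word $f^{-1}g_0^nf$ represents an element of~$P$, so it contains no inverse letters. Therefore, $f$ is empty and $g=g_0\in P$.\hfill\qed
\end{proof}

We apply the two lemmas with $G=2$, $N=3$, $i=1$, $j=-1$ and $A=yt^3y$, which yields the three elements of Theorem~\ref{thm:roots}. The word~$A$ is a marker. Indeed, outside of the third handle, $t^3$ can be read only from $-1$ to~$2$ and from $0$ to~$3$, but $2$ is not the tail and $0$ is not the head of a $y$-edge. By Lemma~\ref{lem:roots}, the three elements generate a root-closed cone. By Lemma~\ref{lem:frame}, every action with $u(0)>0$ and $v(0)>0$ satisfies $tyt^3yt(0)>0$ and, thus, $w(0)<0$. With Observation~\ref{obs:action} this proves Theorem~\ref{thm:roots}.

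\section{Left-Order Extension}\label{sec:loe}

A \emph{feedback set} of a directed graph~$D$ is a set of vertices whose removal leaves an acyclic graph. We denote the minimum size of a feedback set by~$\tau(D)$. The problem \textsc{Feedback Vertex Set} asks whether $\tau(D)\le\kappa$ for a given graph~$D$ and a given integer~$\kappa$. It is $\NP$-complete~\cite{Karp}. The counting argument in the following reduction is modeled on Timkovskii's~\cite{Timkovskii} connection between feedback sets and shortest common supersequences of words of length two.

\begin{lemma}\label{lem:reduction}
\textsc{Feedback Vertex Set} reduces in polynomial time to \LOE\ in~$F_2$. The resulting instances consist of three elements that freely generate a root-closed cone.
\end{lemma}

\begin{proof}
Let $(D,\kappa)$ be an instance with vertices $1,\dots,n$ and with arcs $(a_i,b_i)$ for $i=1,\dots,m$. By the usual preprocessing we may assume that $m\ge1$, that $0\le\kappa\le n$ and that $D$ has neither loops nor isolated vertices. By taking two disjoint copies of~$D$ and doubling~$\kappa$, we may further assume that both $\kappa$ and $\tau(D)$ are even. We construct $u,v,w\in F_2$ such that an action with $u(0),v(0),w(0)>0$ exists if and only if $\tau(D)\le\kappa$.

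\textbf{Overview:}
The words $u$ and $v$ are those of~\eqref{eq:uv}. They ensure that the levels are increasing and that the $y$-orbit of~$0$ passes level~$G$ within $N$ steps. We regard these steps as a budget. Every vertex of~$D$ owns an interval below level~$G$, its \emph{block}. The word~$w$ states that a long product of conjugates moves $0$ by less than one level. None of the factors can undo the progress of another, so each of them has to move $0$ by less than one level. There is one factor for each arc $(a,b)$. It forces the orbit to visit the block of~$a$ at a smaller offset than the block of~$b$. Consequently, every cycle of~$D$ contains a vertex whose block is visited twice, and the budget allows only few such blocks.

The main difficulty is that the factors also apply $y$ at points about which $u$ and~$v$ say nothing. We deal with it by ordering the factors suitably, see Step~(ii) below.

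\textbf{Construction:}
We set
\begin{gather*}
\Delta=n+3,\qquad B=2m\Delta+1,\qquad k_i=(n+1)B+i\Delta\quad(1\le i\le m),\\
L=k_m+(m+1)\Delta,\qquad G=L+2,\qquad N=n+\kappa+3.
\end{gather*}
Note that $L+1-k_1=B$. For $k\in\Z$ let $y_k=t^{-k}yt^k$. We define $u$ and $v$ by~\eqref{eq:uv}, and we put
\[
r_i=y_{k_i}^{-1}\,y_{b_iB}\,y_{a_iB}\,y_{k_i}\qquad\text{and}\qquad
w=(y_L\,r_m\cdots r_1)^{-1}\,t .
\]
All three words have polynomial length. The condition $w(0)>0$ is equivalent to
\begin{equation}\label{eq:product}
y_L\,r_m\cdots r_1(0)<\ell_1 .
\end{equation}
We will also need a second way of writing~$w$. Let $g_i=y_{b_iB-k_i}\,y_{a_iB-k_i}$ and
\[
\rho_i=y^{-1}g_iy=y^{-1}\,t^{k_i-b_iB}\,y\,t^{(b_i-a_i)B}\,y\,t^{a_iB-k_i}\,y .
\]
Then $r_i=t^{-k_i}\rho_it^{k_i}$ and, therefore,
\begin{equation}\label{eq:A}
w^{-1}=t^{-L-1}At^{k_1},\qquad\text{where}\quad
A=y\,t^{L-k_m}\rho_m\,t^{\Delta}\rho_{m-1}\cdots t^{\Delta}\rho_1 .
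\end{equation}

\textbf{The cone is root-closed:}
Since $D$ has no loops, all displayed powers of~$t$ are non-trivial. Their lengths are at most $k_m<G$. Hence, $w$ has the form~\eqref{eq:w} with end vertices $k_1$ and $L+1$. Let $d=L-k_m=(m+1)\Delta$. We claim that the subword $yt^dy^{-1}$ of~$A$ is a marker. To read it, we need a directed path of~$d$ edges labeled~$t$ both of whose ends are tails of $y$-edges. On the spine these tails are $-1$, $0$ and~$k_1$, and $1<d<k_1$. In the third handle, such a path corresponds to a syllable~$t^e$ in a subword $yt^ey^{-1}$ of~$A$. One of these syllables is $t^d$, and all others are~$t^\Delta$. This proves the claim. By Lemma~\ref{lem:roots}, the words $u,v,w$ freely generate a root-closed cone.

\textbf{From a feedback set to an action:}
Let $X$ be a feedback set of size exactly~$\kappa$. Choose a map $\pi$ from the remaining vertices to $\{1,\dots,n\}$ that is strictly increasing along the arcs of $D-X$. Let $c=m\Delta$. For every vertex $a\notin X$ we \emph{select} the integer $aB+c+\pi(a)$. For every $a\in X$ we select the two integers $aB+c$ and $aB+c+n+1$. Since $c+n+1<B$, we obtain $n+\kappa$ distinct integers $q_1<\dots<q_{n+\kappa}$, all of which lie between $B$ and $(n+1)B$. For every arc $(a,b)$ there are integers $0\le\alpha<\beta\le n+1$ such that $aB+c+\alpha$ and $bB+c+\beta$ are selected.

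We let $t$ act as the translation $p\mapsto p+1$. We put $q_{n+\kappa+1}=k_m+1$ and $\theta_i=i/(2m)$, and we prescribe the following values of~$y$:
\begin{align*}
&y(0)=q_1,\\
&y(q_s-\tfrac12)=q_s+\tfrac12,\qquad y(q_s)=q_{s+1} &&(1\le s\le n+\kappa),\\
&y(k_i+\theta_{i-1})=k_i+c-\tfrac12,\qquad y(k_i+\theta_i)=k_i+c+n+\tfrac32 &&(1\le i\le m),\\
&y(k_m+1)=L+\tfrac23,\qquad y(L+\tfrac12)=L+\tfrac34,\qquad y(L+\tfrac23)=L+3 .
\end{align*}
In the listed order, the arguments are strictly increasing. The same is true for the values, because $k_1+c=k_m+\Delta$, $k_{i+1}-k_i=n+3$ and $k_m+c+n+\frac32=L-\frac32$. Thus, we can extend these values to a piecewise linear increasing homeomorphism~$y$ of~$\R$.

The orbit of~$0$ continues with $q_1,\dots,q_{n+\kappa+1},L+\frac23,L+3$. Hence, $y^N(0)=L+3>G$. Further, $y(-1)<y(0)<G+1$. This establishes~\eqref{eq:frame}. Now consider the $i$-th arc and its integers $\alpha<\beta$. We have $y_{k_i}(\theta_{i-1})=c-\frac12$ and
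\begin{align*}
y_{a_iB}(c-\tfrac12)&\le y_{a_iB}(c+\alpha-\tfrac12)=c+\alpha+\tfrac12\le c+\beta-\tfrac12,\\
y_{b_iB}(c+\beta-\tfrac12)&=c+\beta+\tfrac12\le c+n+\tfrac32=y_{k_i}(\theta_i).
\end{align*}
Therefore, $r_i(\theta_{i-1})\le\theta_i$. By induction, $r_m\cdots r_1(0)\le\frac12$. Since $y_L(\frac12)=\frac34<1$, we obtain~\eqref{eq:product}.

\textbf{From an action to a feedback set:}
Consider any action with~\eqref{eq:frame} and~\eqref{eq:product}. By Lemma~\ref{lem:frame} we have $t(0)>0$ and $y(0)>0$. Let $T$ and $Y$ be the convex hulls of the $t$-orbit and of the $y$-orbit of~$0$, respectively. Then $t(p)>p$ for all $p\in T$. Likewise, $y(p)>p$ and $y(p)\in Y$ for all $p\in Y$. By~\eqref{eq:frame}, the interval~$Y$ contains $[0,\ell_G]$. In particular,
\begin{equation}\label{eq:up}
y_k(\ell_j)>\ell_j\qquad\text{whenever }0\le k+j\le G .
\end{equation}
Let $\omega=\sup T$, which may be infinite. We proceed in four steps.

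\textbf{Step (i):}
We show that for $1\le i\le m$ and $\varepsilon\in\{0,1\}$,
\begin{equation}\label{eq:tame}
y(\ell_{k_i+\varepsilon})<\omega\quad\text{implies}\quad
\rho_i(\ell_{k_i+\varepsilon})>\ell_{k_i+\varepsilon},\quad\text{that is,}\quad r_i(\ell_\varepsilon)>\ell_\varepsilon .
\end{equation}
Let $p=\ell_{k_i+\varepsilon}$ and $q=y(p)$. Since $p\in Y$ we have $q\in Y$ and $p<q$. By assumption $q<\omega$, so $q\in T$. Let $j$ be one of the two indices $a_iB-k_i$ and $b_iB-k_i$. Then $-k_i<j<0$ and, hence, $0<t^j(p)<t^j(q)<q$. Thus, $t^j(q)\in Y$, which implies $y_j(q)>q$. It follows that $g_i(q)>q$ and $\rho_i(p)=y^{-1}g_i(q)>p$.

\textbf{Step (ii):}
We show that $y(\ell_L)<\omega$. Assume otherwise. Then $\omega$ is finite and $t(\omega)=\omega$. Since $0<\omega\le y(\ell_L)\in Y$, we have $\omega\in Y$ and $y(\omega)>\omega$. Hence, $y_j(\omega)=t^{-j}y(\omega)>\omega$ for every $j\in\Z$. The point $z=y^{-1}(\omega)$ therefore satisfies $\rho_i(z)>z$ for all~$i$. By our assumption $z\le\ell_L$, and \eqref{eq:frame} gives $y(\ell_{-1})<\ell_{G+1}<\omega$, so $z>\ell_{-1}$. Thus, $z\in T$ and $t(z)>z$.

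Put $k_{m+1}=L$ and $z_i=\min\{z,\ell_{k_i}\}$ for $1\le i\le m+1$. For $i\le m$ we have $\rho_i(z_i)>z_i$. We have just seen this for $z_i=z$. Otherwise $z_i=\ell_{k_i}<z$, so $y(\ell_{k_i})<\omega$ and \eqref{eq:tame} applies. Moreover, $k_{i+1}>k_i$ and $t(z)>z$ imply $t^{k_{i+1}-k_i}(z_i)\ge z_{i+1}$. We now evaluate~\eqref{eq:A} at~$0$ from right to left. We start with $t^{k_1}(0)\ge z_1$. By induction, the point to which the leftmost letter of~$A$ is applied is at least $z_{m+1}=z$. Hence,
\[
w^{-1}(0)\ge t^{-L-1}y(z)=\omega>0 ,
\]
which contradicts $w(0)>0$.

\textbf{Step (iii):}
We show that
\begin{equation}\label{eq:tests}
y(\ell_L)<\ell_{L+1}\qquad\text{and}\qquad y_{b_iB}\,y_{a_iB}(0)<\ell_B\quad\text{for }1\le i\le m .
\end{equation}
Since $k_i+1\le L$, Step~(ii) shows that the hypothesis of~\eqref{eq:tame} always holds. Together with~\eqref{eq:up}, we see that each of the factors $f\in\{r_1,\dots,r_m,y_L\}$ satisfies $f(0)>0$ and $f(\ell_1)>\ell_1$. Thus, all partial products in~\eqref{eq:product} map $0$ to a non-negative point. If one factor satisfied $f(0)\ge\ell_1$, then this point would be at least~$\ell_1$ after the application of~$f$, and it would stay so until the end. Hence, \eqref{eq:product} implies $f(0)<\ell_1$ for every factor.

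For $f=y_L$ this is the first inequality of~\eqref{eq:tests}. For $f=r_i$ we use $y_{k_i}(0)>0$ and obtain
\[
y_{b_iB}\,y_{a_iB}(0)<y_{b_iB}\,y_{a_iB}\,y_{k_i}(0)<y_{k_i}(\ell_1)\le t^{-k_i}y(\ell_L)<\ell_{L+1-k_i}\le\ell_B .
\]

\textbf{Step (iv):}
We call the $N$ points $y(0)<y^2(0)<\dots<y^N(0)$ the \emph{stops}. For every $p$ with $0<p\le\ell_G$, the interval $[p,y(p))$ contains a stop. Indeed, by~\eqref{eq:frame} there is a least $s$ with $y^s(0)\ge p$, and $1\le s\le N$. From $y^{s-1}(0)<p$ we get $y^s(0)<y(p)$.

The \emph{block} of a vertex~$a$ is the interval $I_a=[\ell_{aB},\ell_{(a+1)B})$. The \emph{offset} of a point $p\in I_a$ is $t^{-aB}(p)$. The blocks are pairwise disjoint and lie below~$\ell_L$. Let $(a,b)$ be an arc, and put $q=y_{aB}(0)$ and $q'=y_{bB}(q)$. By~\eqref{eq:tests} we have $q'<\ell_B$. By~\eqref{eq:up} we have $q>0$ and $y_{bB}(\ell_B)>\ell_B$, and the latter implies $q<\ell_B$. Since $y$ maps $\ell_{aB}$ to $t^{aB}(q)$, the block~$I_a$ contains a stop with offset less than~$q$. Since $y$ maps $t^{bB}(q)$ to $t^{bB}(q')$, the block~$I_b$ contains a stop with offset at least~$q$.

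As $D$ has no isolated vertices, every block contains a stop. Let $X$ be the set of vertices whose blocks contain at least two stops. Every other vertex has a unique stop, and the offsets of these stops strictly increase along the arcs of $D-X$. Hence, $X$ is a feedback set and the blocks contain at least $n+\tau(D)$ stops. By~\eqref{eq:tests} there is a further stop in $[\ell_L,\ell_{L+1})$, and the last stop lies above~$\ell_G$. Altogether,
\[
n+\tau(D)+2\le N=n+\kappa+3 .
\]
Since $\tau(D)$ and $\kappa$ are even, we conclude that $\tau(D)\le\kappa$. In view of Observation~\ref{obs:action}, the reduction is correct.\hfill\qed
\end{proof}

Three elements are necessary for this reduction. To see this, recall that a subgroup~$C$ is \emph{convex} in a left order if $1<g<h$ and $h\in C$ imply $g\in C$. If we invert the signs of the elements of a convex subgroup and keep all other signs, we again obtain the cone of a left order~\cite{DNR}. Antol\'in, Dicks and \v Suni\'c~\cite{ADS} proved that every maximal cyclic subgroup of a free group is convex in some left order.

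\begin{lemma}\label{lem:two}
A subset $S=\{g,h\}$ of a free group extends to a left order if and only if $1\notin S^+$. This condition can be tested in polynomial time.
\end{lemma}

\begin{proof}
The condition is necessary. Assume that $1\notin S^+$, and choose a left order in which the maximal cyclic subgroup~$C$ containing~$g$ is convex. After reversing the order if necessary, we have $h>1$. If $h\in C$, then $g$ and $h$ are positive powers of the same generator of~$C$ and, thus, $g>1$. If $h\notin C$ and $g<1$, we invert the signs in~$C$.

Two elements that do not commute generate a free group of rank two, so $1\notin S^+$ in this case. Two commuting elements are powers of a common element, which can be read off from their reduced words. It remains to check that the two exponents are non-zero and have the same sign.\hfill\qed
\end{proof}

Membership in $\NP$ is known~\cite{GM16,MS24}. A certificate is a diagram in the sense of Holland and McCleary~\cite{HM79}: a linear order on the suffixes of the given reduced words in which the given words lie above the empty word and each letter acts as an increasing partial map. Together with Lemmas~\ref{lem:reduction} and~\ref{lem:two}, this proves Theorem~\ref{thm:main}. Theorem~\ref{thm:lgroups} follows by the equivalence of Colacito and Metcalfe~\cite[Theorem~2]{CM19} stated in the introduction. For $k>3$ we repeat a term.

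Finally, let $K$ be left-orderable and let $\varphi\colon K\to F_2$ be surjective. We fix a homomorphism $\sigma\colon F_2\to K$ such that $\varphi\circ\sigma$ is the identity. If $\sigma(S)$ extends to a left order of~$K$, then its restriction to $\sigma(F_2)$ shows that $S$ extends. Conversely, a left order of~$F_2$ and a left order of $\ker\varphi$ yield the \emph{lexicographic} left order of~$K$, in which $g$ is positive if $\varphi(g)>1$ or if $g$ is a positive element of $\ker\varphi$. Thus, $S$ extends if and only if $\sigma(S)$ does, which proves Theorem~\ref{thm:quotient}.

\appendix

\section{Conradian Orders}\label{sec:conrad}

Our algorithm lifts the given words through a tower of infinite cyclic covers, a technique that we take from Howie~\cite{Howie}. The covers are found by linear programming. Bodart, Ciobanu and Metcalfe~\cite{BCM} combine Conrad's theorem with convex geometry in a similar way for nilpotent groups.

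We need two classical facts. First, every free group has a two-sided invariant order and, thus, a Conradian order. Second, if a non-trivial finitely generated group~$K$ carries a Conradian order, then there is a non-zero homomorphism $K\to\R$ that is non-negative on all positive elements. This is Conrad's theorem~\cite{Conrad}, see also~\cite{DNR}.

\begin{lemma}\label{lem:lex}
Let $\varphi\colon K\to Q$ be a homomorphism. If $Q$ and $\ker\varphi$ carry Conradian orders, then the lexicographic order of~$K$ is Conradian. In particular, every Conradian order of a free factor of a free group extends to a Conradian order of the whole group.
\end{lemma}

\begin{proof}
Let $g,h>1$. If $\varphi(g)$ and $\varphi(h)$ are both positive or both trivial, we use the Conradian property of~$Q$ or of $\ker\varphi$, respectively. If exactly one of them is trivial, then $\varphi(g^{-1}hg^2)$ equals the other one and is positive. For the second statement, let $\varphi$ be the retraction onto the free factor. Its kernel is free and, hence, has a Conradian order.\hfill\qed
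\end{proof}

\rephrase{Theorem}{\ref{thm:conrad}}{\thmConrad}

\begin{proof}
Let $S$ be a non-empty set of words of total length~$\lambda$. The algorithm maintains a finite connected graph~$\Gamma$ with a base vertex and a non-empty set~$W$ of closed paths at the base vertex whose union is~$\Gamma$. The invariant is that $S$ extends to a Conradian order if and only if $W$ extends to a Conradian order of $\pi_1(\Gamma)$. Initially, $\Gamma$ has a single vertex with one loop for every letter that occurs in~$S$, and $W=S$. The invariant holds by Lemma~\ref{lem:lex}.

\textbf{One round:}
We search for a non-zero homomorphism $\varphi\colon\pi_1(\Gamma)\to\Z$ with $\varphi(s)\ge0$ for all $s\in W$. After fixing a spanning tree, $\varphi$ is given by one number for each remaining edge. Hence, it suffices to solve, for each of these edges, two linear programs that require its number to be $1$ or~$-1$, and to clear denominators. If there is no such~$\varphi$, we reject. Otherwise, let $W'=\{s\in W\mid\varphi(s)=0\}$. If $W'$ is empty, we accept. If not, we lift the paths of~$W'$ to the cover of~$\Gamma$ with fundamental group $\ker\varphi$, starting at its base vertex. The lifts are closed. We continue with these lifts and with their union~$\Gamma'$.

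\textbf{Correctness:}
Assume that $W$ extends to a Conradian order. Then $\pi_1(\Gamma)$ is non-trivial, and by Conrad's theorem one of the linear programs is feasible. Thus, we do not reject. Further, restricting the order to the subgroup $\pi_1(\Gamma')$ shows that $W'$ extends.

Conversely, assume that $\varphi$ exists and that $W'$ is empty or extends to a Conradian order of $\pi_1(\Gamma')$. Since $\Gamma'$ is a connected subgraph of the cover, $\pi_1(\Gamma')$ is a free factor of $\ker\varphi$. In both cases, $W'$ extends to a Conradian order of $\ker\varphi$, by Lemma~\ref{lem:lex} in the second case. The lexicographic order with respect to $\varphi$ and the usual order of~$\Z$ is Conradian, and it makes all elements of~$W$ positive.

\textbf{Runtime:}
Lifting preserves the lengths of the paths, so all graphs have at most $\lambda$ edges and at most $\lambda+1$ vertices. The vertices of the cover can be represented as pairs of a vertex of~$\Gamma$ and an integer of polynomial bit size, and we rename them after each round. Hence, every round takes polynomial time.

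If $W'\ne W$, the number of paths decreases. If $W'=W$, the projection $\Gamma'\to\Gamma$ is surjective and locally injective. If it were injective on the vertices, it would be an isomorphism. This would imply $\pi_1(\Gamma)\subseteq\ker\varphi$, which is impossible as $\varphi\ne0$. Thus, the number of vertices increases in this case. Altogether, there are at most $|S|(\lambda+1)$ rounds.\hfill\qed
\end{proof}

\end{document}
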